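\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\Lb}{\underline{L}}

\title[The sharp Sobolev range for semilinear wave equations]{The sharp Sobolev range for derivative semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every dimension $n$ and every nonzero real homogeneous polynomial $N$ of degree $p\ge2$, we find all $s$ such that $\Box u=N(\pa u)$ is locally well-posed in $H^s$, in both time directions. When $n\le 5$, the problem is strongly ill-posed in $H^{(n+5)/4}$ unless $N$ is a multiple of the quadratic null form. This proves a conjecture of Liu and Wang, and shows that the null condition does not lower the threshold when $p\ge3$. We also settle the two critical cases which they left open. For $n\ge6$, every quadratic equation is strongly ill-posed in $H^{n/2}$. For $n\ge4$, every cubic equation is well-posed in $H^{(n+1)/2}$, although the $L^2_tL^\infty_x$ Strichartz estimate fails.
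\end{abstract}
\maketitle

\section{Introduction}
This paper determines the Sobolev spaces in which the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\Box u=N(\pa u),\\
u[0]=(f,g)\in\HH^s:=H^s(\R^n)\times H^{s-1}(\R^n)
\end{cases}
\end{equation}
is locally well-posed. Here $u$ is real-valued, $u[t]=(u(t),u_t(t))$, $\Box=\pa_t^2-\Delta$, $\pa=(\pa_t,\nabla)$, and $N\neq0$ is a real homogeneous polynomial of degree $p\ge2$. We write $Q_0(\pa u)=u_t^2-|\nabla u|^2$ for the null form.

We use the notions of Liu and Wang \cite{LW}, with time running in both directions. The direction matters only for odd $p$, see Remark \ref{rem-time}.

\begin{definition}\label{def-wp}
The problem \eqref{eq} is \emph{locally well-posed} (LWP) in $H^s$ if the following hold.

(WP1) Each datum has a solution with $u[\cdot]\in C(I;\HH^s)$ on an open interval $I\ni0$, unique in a suitable class.

(WP2) If $I'\subset I$ is a compact interval containing $0$, then all nearby data have solutions on $I'$, which depend continuously on the data in $C(I';\HH^s)$.

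(WP3) Higher Sobolev regularity of the datum persists on $I$. In particular, $C_0^\infty$ data give smooth solutions.

The problem is \emph{strongly ill-posed} in $H^s$ if there are arbitrarily small data in $\HH^s$ for which, whatever $T>0$, there is no weak solution with $u[\cdot]\in C([-T,T];\HH^s)$ and $\pa u\in L^p_{loc}$ that obeys finite speed of propagation.
\end{definition}

All we require of finite speed of propagation is this: if a smooth solution on a solid light cone based at $t=0$ has the same data on the base, then $u$ coincides with it in that cone.

Two exponents govern the problem, one coming from scaling and one from Lorentz transformations:
$$s_c=\frac n2+1-\frac1{p-1},\qquad s_l=\frac{n+5}4 .$$
Note that $s_l\ge s_c$ exactly when $(p-1)(n-1)\le4$. The problem is known to be LWP in $H^s$ when
\begin{equation}\label{known}
\begin{cases}
s>\max(s_c,s_l),\\
s=s_c,\quad p\ge4,\quad (p-1)(n-1)>4,\\
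s>n/2,\quad N=cQ_0.
\end{cases}
\end{equation}
The first line is classical for $n=1$. For $p=2$ it is due to Ponce and Sideris \cite{PS} ($n=3$), Zhou \cite{Zhou} ($n=2,4$) and Tataru \cite{Tat} ($n\ge5$). For $p\ge3$ and $n\ge2$, the first two lines follow from Strichartz estimates, see Fang and Wang \cite{FW} and \cite[(1.2)]{LW}. For the third line, see \cite{KS} and \cite[Section 4.1]{LW}; when $n=1$ and $s<1$, that equation is read in divergence form.

On the negative side, Lindblad \cite{L93,L96} constructed counterexamples for $n=3$, including one for $\Box u=(u_t-u_{x_1})^2$ in $H^2$. Fang and Wang \cite{FW} gave examples below $s_c$ and below $s_l$. The main theorem of \cite{LW} states that, when $(p-1)(n-1)\le4$, \emph{some} equation of degree $p$ is strongly ill-posed in $H^{s_l}$. Its proof relies on a pointwise lower bound for the nonlinearity by a multiple of $(u_t-u_{x_1})^p$. Liu and Wang conjectured \cite[Section 5]{LW} that for $p=2$ and $n\le4$ it is enough that the null condition fails. They also listed as open \cite[Remark 1.2]{LW} the exponent $s=s_c$ for $p=2$, $n\ge6$, and for $p=3$, $n\ge4$.

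Our main result answers these questions and treats each equation individually.

\begin{theorem}\label{main}
Let $n\ge1$, $p\ge2$ and $N\ne0$. Then \eqref{eq} is LWP in $H^s$ if and only if
\begin{enumerate}
\item $s>n/2$, in the case that $N$ is a multiple of $Q_0$;
\item $s>\max(s_c,s_l)$, in the case that $N$ is not a multiple of $Q_0$, and either $p=2$ or $(p-1)(n-1)\le4$;
\item $s\ge s_c$, in the case that $p\ge3$ and $(p-1)(n-1)>4$.
\end{enumerate}
For every other $s$, the problem is strongly ill-posed in $H^s$.
\end{theorem}

Throughout, ``multiple'' means constant multiple. The new content of Theorem \ref{main} lies in the next three theorems. Let $B_r=\{|x|<r\}$.

\begin{theorem}\label{blow}
Let $1\le n\le5$ and $p\ge2$, and suppose that $N$ is not a multiple of $Q_0$. For any $r,\ep>0$ there is a datum in $C_0^\infty(B_r)$, of norm at most $\ep$ in $\HH^{s_l}$, which blows up within time $r$, forward or backward, in the sense of Definition \ref{def-blow}.
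\end{theorem}

\begin{remark}
For $p=2$ this proves the conjecture of Liu and Wang. For $p\ge3$ it also applies to equations satisfying the null condition. For example, $\Box u=u_t(u_t^2-|\nabla u|^2)$ is strongly ill-posed in $H^2(\R^3)$ and in $H^{7/4}(\R^2)$.
\end{remark}

\begin{remark}\label{rem-time}
If $p$ is even, or if $N(1,\omega)>0$ for some unit vector $\omega$, all our negative results hold forward in time, which is the setting of \cite{LW}. Some condition of this kind is needed. The dissipative equation $\Box u=-u_t^3$ in $\R^3$ has a solution for all $t>0$, with $\pa u\in L^\infty_tH^1$, for every datum in $\HH^2$ \cite{LS}. We do not classify the forward problem for the remaining nonlinearities of odd degree.
\end{remark}

\begin{theorem}\label{infl}
Let $n\ge6$, $p=2$ and $N\neq0$. For any $r,\ep>0$ there is a smooth solution on $[0,r]\times\R^n$ with $u[0]\in C_0^\infty(B_r)$ and
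$$\|u[0]\|_{\HH^{n/2}}\le\ep,\qquad \|u[r]\|_{\HH^{n/2}}\ge\ep^{-1}.$$
\end{theorem}

\begin{remark}
Sterbenz \cite{St} proved global well-posedness for small data in $\dot B^{n/2}_{2,1}$ when $n\ge6$, and expected that $\dot H^{n/2}$ is out of reach without special structure. Theorem \ref{infl} shows that no scalar quadratic equation has such structure. For $N=cQ_0$, ill-posedness in $H^{n/2}$ is a well-known consequence of Nirenberg's example \cite{Kl}, cf.\ \cite{KT1}. For other $N$ we do not know whether smooth data that are small in $\HH^{n/2}$ can blow up. This is not needed for Theorem \ref{main}.
\end{remark}

\begin{theorem}\label{cubic}
Let $n\ge4$ and $p=3$. Then \eqref{eq} is LWP in $H^s$ for all $s\ge s_c=(n+1)/2$, with locally Lipschitz dependence on the data. If $\|\pa u(0)\|_{\dot H^{(n-1)/2}}$ is small enough, the solution is global and $\pa u$ scatters in $\dot H^{(n-1)/2}$.
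\end{theorem}

\begin{remark}
The usual proof would require $\pa u\in L^2_tL^\infty_x$, and the corresponding Strichartz estimate is false, by Guo, Li, Nakanishi and Yan \cite{GLNY}. Unlike the critical results for the cubic Dirac equation in dimensions two and three \cite{BH,BC}, Theorem \ref{cubic} uses no null structure. The proof applies without change to systems. It also applies to half wave equations with a cubic polynomial nonlinearity in $H^{(n-1)/2}$, $n\ge4$, an endpoint not covered by \cite[Theorem 1.1]{HW}.
\end{remark}

The paper is arranged as follows. Section \ref{sec-pre} collects classical facts and a criterion for strong ill-posedness.

Section \ref{sec-blow} proves Theorem \ref{blow}. From \cite{L96,LW} we take the idea of logarithmically growing plane symmetric data on a ball, and from \cite{L93,FW,LW} the boosted ODE solutions. In place of a comparison argument, we insert an exact blow-up solution in a thin layer and obtain part of the data by solving a characteristic problem. A small constant background removes the effect of the null condition when $p\ge3$.

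Section \ref{sec-infl} proves Theorem \ref{infl}. Small waves at separated scales together amplify a high frequency wave along one light ray. This is in the spirit of the work of Bourgain and Li \cite{BL} on the Euler equations.

Section \ref{sec-cubic} proves Theorem \ref{cubic}. It uses angular and modulation decompositions as in \cite{Tat,Tao,St}, and a duality argument modelled on the $U^2$--$V^2$ theory \cite{HHK}. Section \ref{sec-main} completes the proof of Theorem \ref{main}.

\section{Preliminary}\label{sec-pre}
We write $A\les B$ for $A\le CB$. For $t_0>0$ let
$$\Lambda(t_0,x_0)=\{(t,x):0\le t\le t_0,\ |x-x_0|\le t_0-t\}.$$
A smooth solution on such a cone is determined by its data on the base. Data in $C_0^\infty$ have a smooth local solution, which continues as long as $\pa u$ stays bounded. If $\Gamma$ ranges over the translations, rotations, boosts and the scaling field, and $v$ is smooth with compact support in $x$, the Klainerman--Sobolev inequality gives
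\begin{equation}\label{KS}
\|v(t)\|_{L^\infty}\les\langle t\rangle^{-\frac{n-1}2}\sum_{|I|\le n/2+1}\|\Gamma^Iv(t)\|_{L^2}.
\end{equation}
See \cite[Chapter 6]{Ho} for these facts.

\begin{definition}\label{def-blow}
Given a smooth datum and $r>0$, let $\Omega$ be the union of the interiors of all cones $\Lambda(t,x)\subset\Lambda(r,0)$ on which \eqref{eq} has a smooth solution. These solutions define a function $u$ on $\Omega$. The datum \emph{blows up within time $r$} if $\int_\Omega|\pa u|^p\,dt\,dx=\infty$. Backward blow-up is defined by reversing time.
\end{definition}

In this case there is no smooth solution on $[0,r]\times\R^n$.

\begin{lemma}\label{glue}
Fix $s\in\R$ and $r>0$. Suppose that for each $\ep>0$ there is a datum in $C_0^\infty(B_r)$, of norm at most $\ep$ in $\HH^s$, such that either
\begin{itemize}
\item[(a)] it blows up within time $r$, or
\item[(b)] its solution is smooth on $[0,r]\times\R^n$ and $\|u[r]\|_{\HH^s}\ge\ep^{-1}$.
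\end{itemize}
Then the same is true for every $r>0$. Moreover, \eqref{eq} is not LWP in $H^s$, and it is strongly ill-posed in $H^s$.
\end{lemma}

\begin{proof}
The equation is invariant under
\begin{equation}\label{scal}
u\mapsto\lambda^{-\frac{p-2}{p-1}}u(\lambda t,\lambda x),
\end{equation}
which for fixed $\lambda$ is an isomorphism of $\HH^s$. This gives the first assertion. If (WP2) at the zero datum and (WP3) held, then for some $r>0$ all small $C_0^\infty$ data would have smooth solutions on $[0,r]$ of norm at most $1$. This excludes both (a) and (b).

Now let $r_j=2^{-j}$ and $x_j=20r_je_1$, so that the balls $x_j+B_{5r_j}$ are disjoint. Take $\chi_j\in C_0^\infty(x_j+B_{3r_j})$ equal to $1$ on $x_j+B_{2r_j}$, and let $m_j$ be its norm as a multiplier on $\HH^s$. Choose a datum as above for $r_j$ and $\ep_j=\min(2^{-j}\ep,(jm_j)^{-1})$, and translate it to $x_j$. The sum of these data has norm at most $\ep$.

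Suppose that the sum has a solution $u$ on $[0,T]$ as in Definition \ref{def-wp}, and let $r_j<T$. If the $j$-th datum satisfies (a), then $u$ equals its smooth solution on $\Omega$, so $\pa u\notin L^p_{loc}$. Hence it satisfies (b), with a solution $u_j$. Then $\chi_ju[r_j]=u_j[r_j]$, so $\|u[r_j]\|_{\HH^s}\ge j$ for all large $j$. This is a contradiction.
\end{proof}

Finally, we record two changes of sign. The substitution $u\mapsto-u$ replaces $N$ by $(-1)^{p+1}N$, and $(t,x)\mapsto(-t,-x)$ replaces $N$ by $(-1)^pN$. So we may always replace $N$ by $-N$, at the cost of reversing time when $p$ is odd.

\section{Proof of Theorem \ref{blow}}\label{sec-blow}

\subsection{Reduction to one space variable}
For a unit vector $\omega$, write
$$\tfrac12N\big(a+b,(b-a)\omega\big)=\sum_{j=0}^pc_j(\omega)a^jb^{p-j},\qquad\text{so that}\quad c_j(-\omega)=c_{p-j}(\omega).$$
We claim that $c_j(\omega)\ne0$ for some $\omega$ and some $j\ge2$. Otherwise $c_j\equiv0$ whenever $j\ge2$ or $p-j\ge2$. For $p\ge3$ this gives $N=0$. For $p=2$ it says that $N$ vanishes on the light cone, so that $N$ is a multiple of $Q_0$. Both are excluded.

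Fix such an $\omega$, and rotate it to $e_1$. Call the above polynomial $P(a,b)$, and let $k\ge2$ be its degree in $a$. After a change of sign, $c_k>0$. If $N(1,\omega')>0$ for a unit vector $\omega'$, we can take $\omega=-\omega'$ and $k=p$, and no change is needed. There is $\ep_0\in(0,1)$ such that
\begin{equation}\label{sector}
C^{-1}a^kb^{p-k}\le P(a,b)\le Ca^kb^{p-k}\qquad\text{for }0<b\le\ep_0a .
\end{equation}

For $u=u(t,x_1)$, put $a=\frac12(u_t-u_{x_1})$ and $b=\frac12(u_t+u_{x_1})$. In the coordinates $t$ and $y=x_1-t$, the equation becomes
\begin{equation}\label{sys}
\pa_ta=P(a,b),\qquad \Lb b=P(a,b),\qquad\text{where }\Lb=\pa_t-2\pa_y .
\end{equation}
Conversely, if $(a,b)$ solves \eqref{sys}, the form $(a+b)\,dt+(b-a)\,dx_1$ is closed and its primitives solve the wave equation in \eqref{eq}. The cone $\Lambda(1,e_1)$ has base $B=e_1+B_1$, and it projects onto the triangle
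$$\triangle=\{(t,y):t\ge0,\ y\ge0,\ t+y/2\le1\}.$$

\subsection{An exact solution in a thin layer}
Let $\beta>0$ be small, $0\le\gamma\le\ep_0/2$ and $a_1=2\beta/\ep_0$. For $a\ge a_1$, the point $(a,\beta+\gamma a)$ lies in the sector \eqref{sector}. Hence the integral of $1/P(a,\beta+\gamma a)$ over $(a_1,\infty)$ is finite and $\gtrsim\beta^{1-p}$. So for small $\beta$ we can define $W_\gamma:[-2,0)\to(a_1,\infty)$ by
$$\int_{W_\gamma(\tau)}^\infty\frac{da}{P(a,\beta+\gamma a)}=-\tau .$$
The function $W_\gamma$ is increasing and solves $W'=P(W,\beta+\gamma W)$. As $\gamma\to0$, we have $W_\gamma\to W_0$ in $C^\infty_{loc}([-2,0))$, by dominated convergence and the ODE. Since $P\le Ca^p$ in the sector,
\begin{equation}\label{nonint}
\int_{-1}^0W_\gamma^p\,d\tau=\int_{W_\gamma(-1)}^\infty\frac{a^p\,da}{P(a,\beta+\gamma a)}=\infty .
\end{equation}

Take $0<\eta\le1/7$ and a large integer $J$, and set
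$$\delta=2^{-J},\qquad\ell=2^{-2J-1},\qquad\kappa=\frac\ell{4\eta},\qquad\gamma=\frac\kappa{\kappa+2}.$$
In this section, $C$ depends only on $N$ and $n$, while $C_\beta$ may also depend on $\beta$, and $K$ on $\beta$ and $\eta$. The symbol $o(1)$ refers to $J\to\infty$ with $\beta,\eta$ fixed.

Since $\gamma(1+2/\kappa)=1$, the pair
\begin{equation}\label{wave}
\tilde a=W_\gamma(t-1+\eta-y/\kappa),\qquad\tilde b=\beta+\gamma\tilde a
\end{equation}
solves \eqref{sys} for $y\le\ell$ in the region
$$\triangle'=\{(t,y)\in\triangle:t<1-\eta+y/\kappa\}.$$
This region contains all points of $\triangle$ with $y\ge\ell/2$, because $\ell/(2\kappa)=2\eta$.

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Put $A=W_\gamma(-1-7\eta)$ and, for $y,z\ge0$,
\begin{equation}\label{a0}
\begin{split}
a_0(y)&=\frac AJ\sum_{j=J+1}^{2J}\chi(2^jy)+h(y/\ell),\\
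h(z)&=\chi(z)\big(W_\gamma(-1+\eta-4\eta z)-A\big).
\end{split}
\end{equation}
Then $A\le C_\beta$, $\|h\|_{C^2}\le C_\beta\eta$ and $|a_0'|\le K/y$. Moreover,
\begin{equation}\label{a0prop}
\begin{gathered}
a_0=\tilde a(0,\cdot)\ \text{ on }[0,\ell],\qquad a_0=0\ \text{ on }[\delta,\infty),\\
0\le a_0\le W_\gamma(-1-\eta)\ \text{ on }[\ell/2,\infty).
\end{gathered}
\end{equation}

\subsection{Continuation to the whole cone}
We prescribe the initial value of $a$, and let the equation determine that of $b$.

\begin{lemma}\label{goursat}
If $\beta$ is small and $J$ is large, then \eqref{sys} has a smooth solution on $\triangle'$ which equals \eqref{wave} for $y\le\ell$ and has $a(0,\cdot)=a_0$. The function $b_0=b(0,\cdot)$ satisfies $|b_0|\le2\beta$ and
\begin{equation}\label{b0}
|b_0'|+y|b_0''|\le K\ \text{ on }(0,\delta],\qquad|b_0'|+|b_0''|\le C\beta\ \text{ on }[\delta,2].
\end{equation}
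\end{lemma}

\begin{proof}
Let $R=W_0(-\eta)+2$, and let $P^*\in C_0^\infty(\R^2)$ agree with $P$ on $[-R,R]^2$. On $\triangle\cap\{y\ge\ell/2\}$, consider
\begin{align*}
a(t,y)&=a_0(y)+\int_0^tP^*(a,b)(t',y)\,dt',\\
b(t,y)&=\tilde b\Big(t+\frac{y-\ell/2}2,\frac\ell2\Big)-\frac12\int_{\ell/2}^yP^*(a,b)\Big(t+\frac{y-y'}2,y'\Big)dy'.
\end{align*}
This is \eqref{sys} with $P^*$ in place of $P$, with $a$ given on $t=0$ and $b$ given on $y=\ell/2$. Each integral fixes one of the coordinates $y$ and $t+y/2$, and involves only smaller values of the other. Since $P^*$ is globally Lipschitz, Picard iteration gives a unique solution, and it is smooth. We check that it takes values in $[-R,R]^2$.

Let $y\le\delta$. We have $\tilde b(t,\ell/2)=\beta+\gamma W_\gamma(t-1-\eta)$, so
$$|b-\beta|\le K(\gamma+\delta)=o(1).$$
By Gronwall's inequality, $a$ is within $o(1)$ of the solution of $\pa_ta^\circ=P^*(a^\circ,\beta)$ with $a^\circ(0)=a_0(y)$. We compare $a^\circ$ with two solutions of this scalar ODE. The one starting at $0$ is $O(\beta^2)$ on $[0,1]$. The one starting at $W_\gamma(-1-\eta)$ is $W_0(t-1-\eta)+o(1)$. By \eqref{a0prop}, we get $-1\le a\le W_0(-\eta)+1$ for large $J$.

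Let $y\ge\delta$. Restart the integral equations from the line $y=\delta$, on which $|b|\le3\beta/2$. Here $a_0=0$, and $|P|\le C\beta^2$ on the box $\{|a|\le\beta,\ |b|\le2\beta\}$. So the Picard iterates, and hence the solution, stay in this box.

Thus $(a,b)$ solves \eqref{sys}. By uniqueness it equals \eqref{wave} for $\ell/2\le y\le\ell$, and we extend it by \eqref{wave} to $y\le\ell/2$.

It remains to prove \eqref{b0}. The functions $b_1=\pa_tb$ and $b_2=\pa_t^2b$ satisfy
$$\Lb b_1=P_bb_1+P_aP,\qquad\Lb b_2=P_bb_2+\Pi(a,b,b_1),$$
where $\Pi$ is a polynomial without constant term. They are $O(K\gamma)$ on $y=\ell/2$. Integrating along $\Lb$, first for $b_1$ and then for $b_2$, we find that they are $o(1)$ for $\ell/2\le y\le\delta$. In the same way, $|b_1|+|b_2|\le C\beta$ for $y\ge\delta$. Now
$$2\pa_yb=b_1-P,\qquad2\pa_y^2b=\tfrac12(b_2-\Lb b_1)-P_a\pa_ya-P_b\pa_yb .$$
At $t=0$ we have $\pa_ya=a_0'$, and \eqref{b0} follows for $y\ge\ell/2$. For $y\le\ell/2$ it follows from \eqref{wave}, since $\gamma\le\kappa$ and $y\le\kappa$.
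\end{proof}

Lemma \ref{goursat} gives a smooth solution $u$ on the part of $\Lambda(1,e_1)$ lying below the hyperplane $t=1-\eta+(x_1-t)/\kappa$. Its data on $B$ are
\begin{equation}\label{data}
\Big(\int_{x_1}^\infty a_0\,dy,\ a_0(x_1)\Big)+\Big(\int_0^{x_1}b_0\,dy,\ b_0(x_1)\Big).
\end{equation}
The hyperplane is spacelike, so this region contains $\Lambda(t,x)$ for each of its points $(t,x)$. The hyperplane also meets the interior of the cone, at points with small $y>0$. By \eqref{nonint}, $|\pa u|^p$ is not integrable near such points. Hence any smooth extension of \eqref{data}, translated by $-e_1$, blows up within time $1$.

\subsection{Extension of the initial data}
Write $x=(x_1,x')$. On $B$ we have $|x'|^2\le2x_1$, so the section of $B$ at $x_1=y$ has measure $\les y^{(n-1)/2}$. By \eqref{b0},
$$\|b_0\|_{H^1(B)}\le C\beta+o(1).$$
If $n=4,5$, the same bound holds in $H^2(B)$, because $\int_0^\delta y^{-2+(n-1)/2}dy=o(1)$. Note that $s_l-1\le1$ for $n\le3$, and $s_l-1<2$ for $n=4,5$. By Stein's extension theorem \cite[Chapter VI]{Stein} and a cutoff, the second pair in \eqref{data} has an extension in $C_0^\infty(e_1+B_2)$ with norm at most $C\beta+o(1)$ in $\HH^{s_l}$.

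For the first pair, let $q\in C^\infty([0,\infty))$ vanish on $[2,\infty)$. Extend $z\mapsto\int_z^\infty q$ to a function $H\in C_0^\infty((-1,3))$ with $\|H\|_{C^3}\les\|q\|_{C^2}$. Fix $\vartheta\in C_0^\infty(\R^{n-1})$ equal to $1$ for $|x'|\le2$, omitted if $n=1$, and set
$$f_j=2^{-j}H(2^jx_1)\,\vartheta(2^{j/2}x'),\qquad g_j=-\pa_{x_1}f_j .$$
On $B$, the cutoff equals $1$ wherever $H(2^jx_1)\neq0$. So on $B$ we have
$$(f_j,g_j)=\Big(\int_{x_1}^\infty q(2^jy)\,dy,\ q(2^jx_1)\Big).$$
The support has measure $\les2^{-j(n+1)/2}$, and therefore
$$\|(f_j,g_j)\|_{\HH^{m+1}}\les2^{j(m-\frac{n+1}4)}\|q\|_{C^2},\qquad m=0,2 .$$
Since $\frac12\le\frac{n+1}4\le\frac32$, the part of $(f_j,g_j)$ at frequency $2^i$ has norm $\les2^{-|i-j|/2}\|q\|_{C^2}$ in $\HH^{s_l}$. By Schur's test,
$$\Big\|\sum_j\alpha_j(f_j,g_j)\Big\|_{\HH^{s_l}}\les\|\alpha\|_{\ell^2}\|q\|_{C^2}.$$
We apply this to the sum in \eqref{a0}, with $q=\chi$, and to the last term, with $q=h$ and $j=2J+1$.

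Altogether, \eqref{data} has an extension in $C_0^\infty(e_1+B_2)$ whose norm in $\HH^{s_l}$ is at most
$$C\beta+C_\beta\eta+C_\beta J^{-1/2}+o(1).$$
This is less than $\ep$ if we choose first $\beta$, then $\eta$, then $J$. After a translation we obtain Theorem \ref{blow} for $r=2$, and \eqref{scal} gives it for all $r$. \qed

\section{Proof of Theorem \ref{infl}}\label{sec-infl}
By scaling we may take $r=1$. Write $N(\xi)=Q(\xi,\xi)$ with $Q\ne0$ symmetric and bilinear. Null vectors span $\R^{1+n}$, so after a rotation we have $Q(\nu,\cdot)\neq0$ for $\nu=(1,-e_1)$. Set
$$Vu=Q(\nu,\pa u),\qquad\mathcal I(U)=\int_0^1VU(t,te_1)\,dt .$$
Let $\mathcal U$ be the set of smooth solutions on $[0,1]\times\R^n$ with data in $C_0^\infty(B_1)$. We first find $U\in\mathcal U$ with small data and large $\mathcal I(U)$. We then show that $U$ amplifies high frequency waves by the factor $e^{\mathcal I(U)}$.

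\subsection{The background solution}
There is a free wave $\phi$ with data in $C_0^\infty(B_1)$ such that
\begin{equation}\label{ray}
\int_0^\infty V\phi(t,te_1)\,dt=1 .
\end{equation}
Indeed, the integral converges by \eqref{KS}, and it is invariant under $\phi\mapsto\phi(Rt,Rx)$. Suppose it vanished for all free waves with $C_0^\infty$ data. Translating $\phi$ along the ray and differentiating, we would get $V\phi(0,0)=0$ for all of them, which is false. Fix $\phi$, and put $\phi_R(t,x)=\phi(Rt,Rx)$.

\begin{lemma}\label{step}
There are $c_0,C_1>0$, depending only on $Q$ and $\phi$, with the following property. Let $U\in\mathcal U$ and $0<c\le c_0$. For all large $R$, the solution $U_R$ with data $U[0]+c\phi_R[0]$ belongs to $\mathcal U$, and
$$\limsup_{R\to\infty}\int_0^1\|\pa(U_R-U-c\phi_R)(t)\|_{L^\infty}\,dt\le C_1c^2 .$$
\end{lemma}

\begin{proof}
Constants $C$ below do not depend on $U$. Let $v(t,x)=(U_R-U)(t/R,x/R)$ and $G(t,x)=(\pa U)(t/R,x/R)$, for $0\le t\le R$. Then
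$$\Box v=2R^{-1}Q(G,\pa v)+Q(\pa v,\pa v),\qquad v[0]=c\phi[0].$$
The fields $\Gamma$ other than translations commute with dilations. Hence $|\Gamma^IG|\le C_U$ for $|I|\le n+2$, uniformly in $R\ge1$.

Put $w=v-c\phi$ and $E_v(t)=\sum_{|I|\le n+2}\|\pa\Gamma^Iv(t)\|_{L^2}$, and define $E_w$ likewise. Computing time derivatives at $t=0$ from the equation, we have for large $R$
$$E_v(0)\le C_2c,\qquad E_w(0)\le Cc^2+C_U/R,$$
with $C_2$ independent of $U$. By the energy inequality and \eqref{KS}, both $E_v(t)-E_v(0)$ and $E_w(t)-E_w(0)$ are at most
\begin{equation}\label{energy}
\int_0^t\Big(\frac{C_U}R+C\langle t'\rangle^{-\frac{n-1}2}E_v(t')\Big)E_v(t')\,dt' .
\end{equation}
Suppose that $E_v(t)\le2C_2c\,e^{C_Ut/R}$ on an interval $[0,t_1]\subset[0,R]$. By dominated convergence,
$$\lim_{R\to\infty}\int_0^R\langle t\rangle^{-\frac{n-1}2}e^{C_Ut/R}\,dt=\int_0^\infty\langle t\rangle^{-\frac{n-1}2}\,dt<\infty .$$
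So if $c_0$ is small, independently of $U$, and $R$ is large, then $C\int_0^{t_1}\langle t\rangle^{-(n-1)/2}E_v\,dt\le1/2$. Gronwall's inequality now improves the factor $2$ in our assumption to $e^{1/2}$. By continuity, $v$ exists on $[0,R]$ and the bound on $E_v$ holds there.

Inserting this bound in \eqref{energy}, we see that $E_w$ is bounded on $[0,R]$ uniformly in $R$, and that $\limsup_{R\to\infty}E_w(t)\le Cc^2$ for each fixed $t$. By \eqref{KS} and Fatou's lemma,
$$\limsup_{R\to\infty}\int_0^R\|\pa w(t)\|_{L^\infty}\,dt\le C_1c^2 .$$
This integral is the one in the statement.
\end{proof}

\begin{lemma}\label{back}
For any $K\ge1$ and $\ep>0$ there is $U\in\mathcal U$ with $\|U[0]\|_{\HH^{n/2}}\le\ep$ and $\mathcal I(U)\ge K$.
\end{lemma}

\begin{proof}
By \eqref{ray}, $\mathcal I(\phi_R)\to1$ as $R\to\infty$. The data $\phi_R[0]$ are bounded in the Hilbert space $\HH^{n/2}$ and tend weakly to zero. So, for small $c$ and large $R$, Lemma \ref{step} gives
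$$\mathcal I(U_R)\ge\mathcal I(U)+\frac c2,\qquad\|U_R[0]\|_{\HH^{n/2}}^2\le\|U[0]\|_{\HH^{n/2}}^2+Cc^2 .$$
Neither $C$ nor the smallness of $c$ depends on $U$. Starting from $U=0$, we repeat this step $\lceil2K/c\rceil$ times. The result has $\mathcal I(U)\ge K$ and $\|U[0]\|^2_{\HH^{n/2}}\le CKc$. It remains to take $c$ small.
\end{proof}

\subsection{Amplification of a high frequency wave}
Fix $U$ as in Lemma \ref{back}. Choose a real $A_*\in C_0^\infty(B_1)$ with $\|A_*\|_{L^2}=\ep$, supported so close to $0$ that $\int_0^1VU(t,x+te_1)\,dt\ge K-1$ on its support. With $L=\pa_t+\pa_{x_1}$, solve
\begin{align*}
(L-VU)A_0&=0,&A_0(0)&=A_*,\\
2i(L-VU)A_1&=2Q(\pa U,\pa A_0)-\Box A_0,&A_1(0)&=0 .
\end{align*}
Then $\|A_0(1)\|_{L^2}\ge\ep e^{K-1}$. For large $\lambda$, put
$$v_\lambda=\lambda^{-n/2}\,\Re\big[e^{i\lambda(t-x_1)}(A_0+\lambda^{-1}A_1)\big].$$
For each $t$, the pair $v_\lambda[t]$ tends weakly to zero in $\HH^{n/2}$, and its norm tends to $\|A_0(t)\|_{L^2}$.

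We use the norm $|h|_\lambda=\sum_{|\alpha|\le n}\lambda^{-|\alpha|}\|\nabla^\alpha h\|_{L^2}$. Rescaling the algebra property of $H^n$ gives $|h_1h_2|_\lambda\les\lambda^{n/2}|h_1|_\lambda|h_2|_\lambda$. Constants may now depend on $U$ and $A_*$. By the transport equations, the error
$$F=Q(\pa v_\lambda,\pa v_\lambda)+2Q(\pa U,\pa v_\lambda)-\Box v_\lambda$$
satisfies $|F|_\lambda\les\lambda^{2-n}+\lambda^{-n/2-1}\les\lambda^{-n/2-1}$, since $n\ge6$.

Let $u=U+v_\lambda+w$ be the solution with data $U[0]+v_\lambda[0]$. Then $w[0]=0$ and
$$\Box w=2Q(\pa U+\pa v_\lambda,\pa w)+Q(\pa w,\pa w)+F .$$
The functions $\lambda^{-|\alpha|}\nabla^\alpha(\pa U+\pa v_\lambda)$ are uniformly bounded. So $e(t)=|\pa w(t)|_\lambda$ obeys
$$e(t)\les\lambda^{-n/2-1}+\int_0^t\big(e+\lambda^{n/2}e^2\big)\,dt' .$$
For large $\lambda$, a continuity argument shows that $u$ exists on $[0,1]$ and $e\les\lambda^{-n/2-1}$. In particular, $\|w[1]\|_{\HH^{n/2}}\les\lambda^{-2}$. Therefore, for large $\lambda$,
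$$\|u[0]\|_{\HH^{n/2}}\le3\ep,\qquad\|u[1]\|_{\HH^{n/2}}\ge\tfrac12\ep e^{K-1}.$$
Since $K$ and $\ep$ are arbitrary, Theorem \ref{infl} follows. \qed

\section{Proof of Theorem \ref{cubic}}\label{sec-cubic}
Let $n\ge4$, $\sigma=(n-1)/2$, $r_*=2(n-1)/(n-3)$ and $D=\sqrt{-\Delta}$. In terms of $z=u_t+iDu$, the equation reads
\begin{equation}\label{half}
(\pa_t-iD)z=N(\Re z,\nabla D^{-1}\Im z)=:\mathcal N(z).
\end{equation}
Below, $\lambda$ and $\mu$ range over $2^{\mathbb Z}$, and $P_\mu$ are the Littlewood--Paley projections. A function \emph{has frequency $\mu$} if its spatial Fourier transform is supported in $\mu/2\le|\xi|\le2\mu$. We write $L^qL^\rho=L^q_t(\R;L^\rho_x)$. For $h$ of frequency $\mu$, the endpoint Strichartz estimate of Keel and Tao \cite{KT} states that
\begin{equation}\label{KT}
\|e^{\pm itD}h\|_{L^2L^{r_*}}\les\mu^{\sigma-n/r_*}\|h\|_{L^2}.
\end{equation}

\subsection{Function spaces}
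For $\psi=e^{\pm itD}\Psi(t)$, define
$$\|\psi\|_{Y_\pm}=\|\Psi\|_{L^\infty L^2}+\sup_{h>0}h^{-1/2}\|\Psi(\cdot+h)-\Psi\|_{L^2L^2}.$$
For $\phi$ of frequency $\mu$, define
$$\|\phi\|_{S^\pm_\mu}=\|\phi\|_{Y_\pm}+\mu^{n/r_*-\sigma}\|\phi\|_{L^2L^{r_*}}+\mu^{-1/3}\|(\pa_t\mp iD)\phi\|_{L^{3/2}L^2}.$$
By interpolation and Bernstein's inequality, for $2\le q\le\infty$,
\begin{equation}\label{str}
\|\phi\|_{L^qL^\infty}\les\mu^{\frac n2-\frac1q}\|\phi\|_{S^\pm_\mu},\qquad\|\phi\|_{L^3L^{18/5}}\les\mu^{\frac{2n}9-\frac13}\|\phi\|_{S^\pm_\mu}.
\end{equation}

Fix a Schwartz function $k$ on $\R$ with $\int k=1$ and $\hat k$ supported in $[-1,1]$. For $d>0$, let $M_{<d}\psi=e^{\pm itD}(k_d*_t\Psi)$, where $k_d(t)=d\,k(dt)$, and let $M_{\ge d}=1-M_{<d}$. The sign is always that of the space in which the function is measured. These operators are bounded on $L^qL^2$, and the space-time Fourier transform of $M_{<d}\psi$ is supported in $\big|\tau\mp|\xi|\big|\le d$. By Minkowski's inequality and interpolation,
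\begin{equation}\label{mod}
\begin{split}
\|M_{\ge d}\psi\|_{L^qL^2}&\les d^{-1/q}\|\psi\|_{Y_\pm}\qquad(2\le q\le\infty),\\
\|M_{\ge d}\psi\|_{L^{3/2}L^2}&\les d^{-1}\|(\pa_t\mp iD)\psi\|_{L^{3/2}L^2}.
\end{split}
\end{equation}

Let $IF(t)=\int_0^te^{i(t-t')D}F(t')\,dt'$ and
$$\|F\|_*=\sup_{\|\psi\|_{Y_+}\le1}\Big|\iint F\bar\psi\,dx\,dt\Big|\le\|F\|_{L^1L^2}.$$

\begin{lemma}\label{lin}
Let $F\in L^1L^2\cap L^{3/2}L^2$ have frequency $\lambda$. Then $\|1_JF\|_*\le3\|F\|_*$ for every time interval $J$, and
$$\|IF\|_{S^+_\lambda}\les\|F\|_*+\lambda^{-1/3}\|F\|_{L^{3/2}L^2}.$$
\end{lemma}

\begin{proof}
The function $1_J(t+h)-1_J(t)$ is supported in a set of measure at most $2h$. Hence $\|1_J\psi\|_{Y_+}\le3\|\psi\|_{Y_+}$, which gives the first claim. We may thus assume that $F$ is supported in $t\ge0$, the other half being symmetric. The last term in the norm of $IF$ is given by $(\pa_t-iD)IF=F$. For the other terms we test $F$ against three functions $\psi=e^{itD}\Psi$.

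The choice $\Psi=1_{(-\infty,t]}\Psi_0$, with $\Psi_0\in L^2$, gives $\|IF(t)\|_{L^2}\les\|F\|_*$.

Next, the $L^2L^2$ norm of $\int_t^{t+h}e^{-it'D}F(t')\,dt'$ is computed by taking $\Psi(t)=\int_{t-h}^tG$, with $\|G\|_{L^2L^2}=1$. We have $\|\Psi\|_{L^\infty L^2}\le h^{1/2}$ and $\|\Psi(\cdot+h')-\Psi\|_{L^2L^2}\le2\min(h,h')$. So $\|\psi\|_{Y_+}\le3h^{1/2}$, as required.

Finally, $\|IF\|_{L^2L^{r_*}}$ is computed by taking $\Psi(t)=\int_t^\infty e^{-it'D}\tilde P_\lambda G(t')\,dt'$. Here $\|G\|_{L^2L^{r_*'}}=1$, and $\tilde P_\lambda$ is a wider projection with $\tilde P_\lambda F=F$. The dual of \eqref{KT} gives, for $0<h\le\infty$,
$$\|\Psi(t+h)-\Psi(t)\|_{L^2}\les\lambda^{\sigma-n/r_*}\|G\|_{L^2([t,t+h];L^{r_*'})}.$$
Squaring and integrating in $t$, we get $\|\psi\|_{Y_+}\les\lambda^{\sigma-n/r_*}$.
\end{proof}

\subsection{The trilinear estimate}
Putting the two lower frequency factors in $L^2L^\infty$ would suffice for $\ell^1$ Besov data. To reach Sobolev data we need a gain in the ratio of these two frequencies.

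\begin{lemma}\label{tri}
There is $\delta_0=\delta_0(n)>0$ with the following property. Let $\phi_j$ have frequency $\mu_j$, where $\mu_1\le\mu_2\le\mu_3$. Assume that, for some choice of the three signs,
$$\mu_1^\sigma\|\phi_1\|_{S^\pm_{\mu_1}}=\mu_2^\sigma\|\phi_2\|_{S^\pm_{\mu_2}}=\|\phi_3\|_{S^\pm_{\mu_3}}=1 .$$
Then $F=P_\lambda(\phi_1\phi_2\phi_3)$ satisfies, for $0<T\le\infty$,
$$\|I(1_{[-T,T]}F)\|_{S^+_\lambda}\les\Big(\frac{\mu_1}{\mu_2}\cdot\frac\lambda{\mu_3}\cdot\min(1,T\mu_2)\Big)^{\delta_0}.$$
\end{lemma}

\begin{proof}
Put $\rho=\mu_1/\mu_2$. By \eqref{str}, for $j=1,2$,
\begin{equation}\label{norm}
\|\phi_j\|_{L^2L^\infty}\les1,\qquad\|\phi_j\|_{L^3L^\infty}\les\mu_j^{1/6},\qquad\|\phi_j\|_{L^\infty L^\infty}\les\mu_j^{1/2}.
\end{equation}
In particular, $\|F\|_{L^1L^2}\les1$. We may assume that $\lambda\les\mu_3$, and that $\lambda\sim\mu_3$ if $\mu_3>2^{10}\mu_2$, since otherwise $F=0$.

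We have $\|F\|_{L^\infty L^2}\les\mu_2$ and $\lambda^{-1/3}\|F\|_{L^\infty L^2}\les\mu_2^{2/3}$. When $\mu_3\sim\mu_2$, the second bound comes from $\|\phi_1\phi_2\phi_3\|_{L^\infty L^1}\les\mu_1^{1/2}\mu_2^{-\sigma}$ and Bernstein's inequality. So by Lemma \ref{lin}, the norm in question is $\les(T\mu_2)^{2/3}$ when $T\mu_2\le1$. Taking a geometric mean, we are reduced to proving, for some $\delta_1>0$,
\begin{equation}\label{goal}
\|F\|_*+\lambda^{-1/3}\|F\|_{L^{3/2}L^2}\les(\rho\lambda/\mu_3)^{\delta_1}.
\end{equation}

\emph{Case 1: $\mu_3\le2^{10}\mu_2$.} Place $\phi_1$ in $L^3L^\infty$ and $\phi_2$ in $L^3L^{18/5}$. Place $\phi_3$ in $L^3L^{18/5}$ for the first bound below, and in $L^\infty L^2$ for the second. Bernstein's inequality, from $L^{9/5}$ and from $L^{9/7}$ respectively, gives
$$\|F\|_{L^1L^2}\les\rho^{\frac16}\Big(\frac\lambda{\mu_3}\Big)^{\frac n{18}},\qquad\lambda^{-\frac13}\|F\|_{L^{3/2}L^2}\les\rho^{\frac16}\Big(\frac\lambda{\mu_3}\Big)^{\frac{5n}{18}-\frac13}.$$
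This proves \eqref{goal}.

\emph{Case 2: $\mu_3>2^{10}\mu_2$.} Now $\lambda\sim\mu_3$, and \eqref{norm} gives
$$\lambda^{-1/3}\|F\|_{L^{3/2}L^2}\les\lambda^{-1/3}(\mu_1\mu_2)^{1/6}\les\rho^{1/6}.$$
It remains to bound $\iint\phi_1\phi_2\phi_3\bar\psi$ for $\psi$ of frequency $\lambda$ with $\|\psi\|_{Y_+}\les1$. We may assume that $\rho$ is small. Set
$$\theta=\rho^{1/(12(n+1))},\qquad d=c\,\theta^2\mu_2,$$
with a small constant $c$. For small $\rho$ we have $d\ge\mu_1$.

Split $\phi_2=\sum_\omega\phi_2^\omega$ by a smooth angular partition of unity into $O(\theta^{1-n})$ sectors of angle $\theta$, with $\theta$-separated centres $\omega$. Let $\Pi_\omega$ be the sharp Fourier projection onto the directions within $4\theta$ of $\omega$ or of $-\omega$. Bernstein's inequality for a sector gives
$$\sup_\omega\|\phi_2^\omega(t)\|_{L^\infty}\les(\mu_2^n\theta^{n-1})^{1/r_*}\|\phi_2(t)\|_{L^{r_*}},$$
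and hence
\begin{equation}\label{cap}
\Big\|\sup_\omega\|\phi_2^\omega(t)\|_{L^\infty}\Big\|_{L^2_t}\les\theta^{\frac{n-3}2}\le\theta^{1/2}.
\end{equation}

We first treat small angles. Since $\mu_2\ll\mu_3$, the product $\phi_2^\omega\Pi_\omega\phi_3$ has Fourier support within angle $O(\theta)$ of $\pm\omega$. These products are therefore almost orthogonal in $L^2_x$, and so are the functions $\Pi_\omega\phi_3$. By \eqref{cap},
$$\Big\|\sum_\omega\phi_2^\omega\,\Pi_\omega\phi_3\Big\|_{L^2L^2}\les\theta^{1/2}.$$
As $\|\phi_1\psi\|_{L^2L^2}\les1$, this part contributes $O(\theta^{1/2})$.

For large angles, fix $\omega$ and let $\phi_3'=(1-\Pi_\omega)\phi_3$. We claim that
\begin{equation}\label{vanish}
\iint M_{<d}\phi_1\cdot M_{<d}\phi_2^\omega\cdot M_{<d}\phi_3'\cdot\overline{M_{<d}\psi}=0 .
\end{equation}
The integrand is in $L^1$, by \eqref{str} and \eqref{mod}. Since $\mu_1\le d$, a nonzero integral would require frequencies $\xi_2$ of $\phi_2^\omega$ and $\xi_3$ of $\phi_3'$ with
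$$\big|\pm_2|\xi_2|\pm_3|\xi_3|-|\xi_2+\xi_3|\big|\le8d .$$
If $\pm_3=-$, the left side is $\gtrsim\mu_3$. If $\pm_3=+$, it equals
$$\frac{2|\xi_2||\xi_3|\,\big(1\mp_2\cos\angle(\xi_2,\xi_3)\big)}{|\xi_3|\pm_2|\xi_2|+|\xi_2+\xi_3|}\gtrsim\theta^2\mu_2 .$$
Both are impossible for small $c$, which proves \eqref{vanish}.

We now insert $1=M_{\ge d}+M_{<d}$ successively on $\phi_3'$, $\psi$, $\phi_1$ and $\phi_2^\omega$. By \eqref{vanish}, the integral $\iint\phi_1\phi_2^\omega\phi_3'\bar\psi$ is a sum of four terms. In each of them one factor carries $M_{\ge d}$, the earlier ones in this list carry $M_{<d}$, and the later ones are unchanged. We estimate them by \eqref{mod}, \eqref{norm} and \eqref{cap}.

If $M_{\ge d}$ falls on $\phi_3'$ or on $\psi$, put that factor in $L^2L^2$ and the other one in $L^\infty L^2$. With $\phi_1\in L^\infty L^\infty$ and $\phi_2^\omega\in L^2L^\infty$, we get $O((\mu_1/d)^{1/2})$.

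In the last two terms, both high frequency factors go in $L^\infty L^2$. If $M_{\ge d}$ falls on $\phi_1$, we use $\phi_2^\omega\in L^2L^\infty$ and
$$\|M_{\ge d}\phi_1\|_{L^2L^\infty}\les\mu_1^{n/2-\sigma}d^{-1/2}=(\mu_1/d)^{1/2}.$$
If it falls on $\phi_2^\omega$, we use
$$\|M_{<d}\phi_1\|_{L^3L^\infty}\les\mu_1^{1/6}+\mu_1^{1/2}d^{-1/3}\les\mu_1^{1/6},\qquad\|M_{\ge d}\phi_2^\omega\|_{L^{3/2}L^\infty}\les\mu_2^{5/6}d^{-1},$$
and get $O(\rho^{1/6}\mu_2/d)$.

Summing over $\omega$ and adding the small angle part, we arrive at
$$\|F\|_*\les\theta^{1/2}+\theta^{1-n}\big(\rho^{1/2}\theta^{-1}+\rho^{1/6}\theta^{-2}\big)\les\theta^{1/2}+\rho^{1/12}.$$
This proves \eqref{goal}.
\end{proof}

\subsection{The iteration}
Let $X^s_\pm$ be the space of $\phi$ such that each $e^{\mp itD}P_\mu\phi$ is continuous from $[-\infty,\infty]$ to $L^2$, and
$$\|\phi\|_{X^s}^2=\sum_\mu\mu^{2s}\|P_\mu\phi\|_{S_\mu^\pm}^2<\infty .$$
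Its elements are continuous in $\dot H^s$ and scatter in $\dot H^s$. The space $X^\sigma_\pm$ is complete and embeds in $L^\infty L^{2n}$, so cubic products are well defined. Riesz transforms preserve $X^s_\pm$, and conjugation exchanges the signs. By \eqref{KT}, $\|e^{itD}z_0\|_{X^s}\le C_0\|z_0\|_{\dot H^s}$, where $C_0\ge1$ may depend on $s$.

We also use the weaker norm
$$\|\phi\|_{X_T}^2=\sum_\mu\min(1,T\mu)^{\delta_0/2}\mu^{2\sigma}\|P_\mu\phi\|_{S^\pm_\mu}^2\le\|\phi\|_{X^\sigma}^2 .$$
It tends to zero as $T\to0$, uniformly on compact subsets of $X^\sigma_\pm$. For $\mu_1\le\mu_2$ we have
$$\min(1,T\mu_2)^{\delta_0}\le(\mu_2/\mu_1)^{\delta_0/4}\min(1,T\mu_1)^{\delta_0/4}\min(1,T\mu_2)^{\delta_0/4}.$$
We sum Lemma \ref{tri} by Schur's test, first in $\mu_1\le\mu_2$ and then in $\lambda\les\mu_3$. For every $s\ge0$ and $0<T\le\infty$, this gives
\begin{equation}\label{tame}
\|I(1_{[-T,T]}\phi_1\phi_2\phi_3)\|_{X^s_+}\le C_s\sum_{\{i,j,l\}=\{1,2,3\}}\|\phi_i\|_{X_T}\|\phi_j\|_{X_T}\|\phi_l\|_{X^s}.
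\end{equation}

\emph{Existence.} Let $\|z_0\|_{\dot H^\sigma}\le A$ with $A\ge1$, and let $\delta\ll1/A$. Choose $T$ so that $\|e^{itD}z_0\|_{X_T}\le\delta$. Consider
$$\Phi_T(z)=e^{itD}z_0+I(1_{[-T,T]}\mathcal N(z))$$
on the closed set
$$\mathcal B_T=\{z\in X^\sigma_+:\|z\|_{X^\sigma}\le2C_0A,\ \|z\|_{X_T}\le2\delta\}.$$
By \eqref{tame}, on $\mathcal B_T$ the integral term has norm at most $C\delta^2A\le\delta$ in $X^\sigma$, and Lipschitz constant at most $C\delta A\le1/2$. So $\Phi_T$ has a unique fixed point in $\mathcal B_T$, which solves \eqref{half} on $[-T,T]$ and is a Lipschitz function of $z_0$ in $\dot H^\sigma$. If $\|z_0\|_{\dot H^\sigma}$ is small we can take $T=\infty$, which gives global existence and scattering.

\emph{Uniqueness.} Suppose that $z\in X^\sigma_+$ solves \eqref{half} near $t=0$ with datum $z_0$. For small $T$, the function $\Phi_T(z)$ equals $z$ on $[-T,T]$, so it is a fixed point of $\Phi_T$. It lies in $\mathcal B_T$ by \eqref{tame}, because $\|z\|_{X_T}\to0$. By time translation, solutions are unique among functions which agree, near each time, with an element of $X_+^\sigma$.

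\emph{Regularity and continuity.} Let $s\ge0$, and take $\delta$ small depending also on $s$. Applying \eqref{tame} to the Picard iterates, and then to the difference of two solutions, we get
\begin{gather*}
\|z\|_{X^s}\les\|z_0\|_{\dot H^s},\\
\|z-\tilde z\|_{X^s}\les\|z_0-\tilde z_0\|_{\dot H^s}+\big(\|z_0\|_{\dot H^s}+\|\tilde z_0\|_{\dot H^s}\big)\|z_0-\tilde z_0\|_{\dot H^\sigma}.
\end{gather*}
The time $T$ can be chosen uniformly on a neighbourhood of any compact subset of $\dot H^\sigma$, regardless of the $\dot H^s$ norms. On a compact part of the maximal interval of existence, the trajectory of a solution is such a set. Finitely many steps therefore give persistence of $\dot H^s$ regularity, and Lipschitz dependence, on that part.

We use this with $s=0$ and with $s\ge\sigma$, for $z_0=g+iDf$, and set $u=f+\int_0^t\Re z\,dt'$. The imaginary part of \eqref{half} gives $\Im z=Du$, so $u$ solves \eqref{eq}. This proves (WP1)--(WP3) in $H^{s+1}$ for all $s\ge\sigma$. \qed

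\section{Proof of Theorem \ref{main}}\label{sec-main}
The positive assertions follow from \eqref{known} and Theorem \ref{cubic}. For the negative ones we verify the hypothesis of Lemma \ref{glue}, or its backward version. Alternative (a) for one value of $s$ implies it for all smaller values.

\subsection{Multiples of the null form}
Let $N=cQ_0$ with $c\ne0$. Given $g\in C_0^\infty$, put $w=1-cD^{-1}\sin(tD)g$. As in Nirenberg's example, $u=-c^{-1}\log w$ solves \eqref{eq} with datum $(0,g)$ wherever $w>0$.

The functional $g\mapsto(D^{-1}\sin D\,g)(0)$ depends only on $g$ near $\overline{B_1}$. It is unbounded on $H^{n/2-1}$, since
$$\int|\xi|^{-2}\sin^2|\xi|\,\langle\xi\rangle^{2-n}\,d\xi=\infty .$$
So there are $g\in C_0^\infty(B_2)$, arbitrarily small in $H^{n/2-1}$, with $w(1,0)<0$. By Sard's theorem, after multiplying $g$ by a constant close to $1$, we may assume that $0$ is a regular value of $w$.

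Let $(t_*,x_*)$ be a zero of $w$ with the least positive time, so that $t_*<1$ and $|x_*|<3$. At this point $\nabla w=0$, and hence $w_t<0$. The zero set is thus a spacelike graph nearby, and $w>0$ on $\Lambda(t,x)$ for every nearby point $(t,x)$ below the graph. There $|\pa u|\sim1/w$, which is not square integrable. So (a) holds with $r=5$ and $s=n/2$.

\subsection{The other nonlinearities}
Suppose that $N$ is not a multiple of $Q_0$. If $(p-1)(n-1)\le4$, then $n\le5$ and $s_l\ge s_c$, and Theorem \ref{blow} gives (a) for all $s\le s_l$.

Let $(p-1)(n-1)>4$, so that $s_c>s_l>1$. For $s<s_c$ we use the standard ODE solutions, cf.\ \cite{FW}. Choose $\zeta\in\R^n$ with $|\zeta|<1$ and $N(1,\zeta)\neq0$. After a change of sign, $N(1,\zeta)>0$; no change is needed if $N$ is positive at some $(1,\omega)$ with $|\omega|=1$. Then $u=w(t+\zeta\cdot x)$ is a solution if $w'(\tau)=C(1-\tau)^{-1/(p-1)}$ for a suitable $C>0$. Choose $R>1$ with $R|\zeta|<1$, and extend the data of $u$ from $\overline{B_R}$ to a pair in $C_0^\infty(B_{2R})$. This datum blows up within time $R$, since $|\pa u|^p$ is not integrable near $(1,0)$. Under \eqref{scal} with $\lambda\to\infty$, its norm in $\HH^s$ is $O(\lambda^{s-s_c})$ for $1\le s<s_c$. So (a) holds for all $s<s_c$.

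The only case left is $p=2$, $n\ge6$ and $s=s_c=n/2$. There Theorem \ref{infl} gives (b). This completes the proof. \qed

\end{document}
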